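\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}
\title{Large Deviations of the Environment Seen from Geodesics\\ in First-Passage Percolation}
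\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the exponential cost of every local behaviour of a long geodesic in first-passage percolation on $\Z^d$. The result holds for all $d\ge2$, in every direction, and for every continuous weight distribution with an exponential moment. We record the weights and the path around each vertex of the geodesic, together with the macroscopic position of that vertex, and prove a full large deviation principle for the resulting empirical measure. Where it is finite, the rate function is the relative entropy of the weights around the path minus the entropy of the path. It is finite only under a geometric condition that forbids shortcuts at large scales.

Large deviation principles follow for the number of edges of the geodesic, the empirical distribution of its weights, and its shape. We also show that every limiting environment satisfies an entropy formula, in which the two entropies are equal, and we prove a Shannon--McMillan--Breiman theorem for the geodesic. The proofs use neither exact solvability nor regularity of the limit shape.
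\end{abstract}

\tableofcontents

\section{Introduction}

First-passage percolation (FPP) gives i.i.d.\ lengths to the edges of $\Z^d$ and studies the resulting random metric; see \cite{ADH} for a survey. A geodesic selects its edges, so the environment around it is biased. Describing this bias is an old problem. Hammersley and Welsh \cite{HW} asked whether the number of edges of a geodesic obeys a law of large numbers (see also \cite{KRS}), and Hoffman \cite{AIM} asked the same about the empirical distribution of its weights.

Bates \cite{Bates} proved such convergence for dense families of weight distributions. He also showed that on a regular tree the limit is governed by relative entropy. For last-passage percolation (LPP) with exponential weights, Martin, Sly and Zhang \cite{MSZ} constructed the whole limiting local environment from an exclusion process, and proved that the empirical environment concentrates around it exponentially fast. For general weights there are tail estimates \cite{DHJLS} and lower bounds on the frequencies of patterns \cite{Jacquet}.

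Exact exponential rates have so far been found for macroscopic quantities. These include the passage time \cite{Kesten,BGS} and the rescaled metric, for which Verges \cite{Verges} proved a large deviation principle at speed $n$ when all exponential moments are finite. They also include the shape of geodesics in the directed landscape \cite{DDV} and in LPP \cite{ABGS,Agarwal}. The probabilities of individual paths in LPP are studied in \cite{AC,ABGS,MN}. As far as we know, no large deviation principle was available for the microscopic statistics of a geodesic, even for its number of edges.

In this paper we prove one for all these statistics at once, for general weights and in every dimension, and we identify the rate function. The setting includes uniform weights, and exponential weights (the Eden model). Setting the rate to zero gives an equation satisfied by every limiting environment. This is a counterpart, for general weights on the lattice, of the descriptions in \cite{Bates} and \cite{MSZ}. We do not prove that the equation has only one solution, so Hoffman's question itself is not settled here.

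\subsection{Model definition and main results}

Fix $d\ge2$ and write $|\cdot|$ for the $\ell^1$ norm. The edges of $\Z^d$ carry i.i.d.\ weights $\tau_e$, whose law $F$ on $[0,\infty)$ satisfies
\begin{equation}\label{eq:ass}
F \text{ has no atoms, and } \int e^{\lambda t}\,F(dt)<\infty \text{ for some }\lambda>0 .
\end{equation}
The time of a path $\pi$ is $\tau(\pi)=\sum_{e\in\pi}\tau_e$, and $T(y,z)$ is the least time of a path from $y$ to $z$. Almost surely the minimizer, called the geodesic, exists and is unique. The time constant $\mu(u)=\lim_n T(0,\lfloor nu\rfloor)/n$ is a norm on $\R^d$. Fix $\xi\in\R^d\setminus\{0\}$ and $x_n\in\Z^d$ with $x_n/n\to\xi$. Let $\Gamma_n$ be the geodesic from $0$ to $x_n$. We denote its number of edges by $N_n$ and its vertices by $\Gamma_n[0],\dots,\Gamma_n[N_n]$.

\medskip\noindent\textbf{The empirical environment.}
Let $\Omega$ be the set of pairs $(\tau,\gamma)$, where $\tau$ assigns a value in $[0,\infty]$ to each edge, and $\gamma=(\gamma_i)_{i\in\Z}$ is a sequence in $\Z^d$ with $\gamma_0=0$ and $|\gamma_{i+1}-\gamma_i|\le1$. This space is compact in the product topology. A finite path is regarded as such a sequence by keeping it constant before its start and after its end. The shift along the path is
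\[
\theta(\tau,\gamma)=\big((\tau_{e+\gamma_1})_e,\ (\gamma_{i+1}-\gamma_1)_i\big).
\]
We add a position variable $x\in\R^d$, on which $\theta$ acts trivially. Let $\cM$ be the space of finite Borel measures on $\R^d\times\Omega$, with the weak topology, and write $|\nu|$ for total mass. The \emph{empirical environment} is
\[
\nu_n=\frac1n\sum_{i=0}^{N_n-1}\delta_{(\Gamma_n[i]/n,\ \theta^i(\tau,\Gamma_n))}\in\cM .
\]
We normalize by $n$ so that $|\nu_n|=N_n/n$ records the length of the geodesic.

We call $\nu\in\cM$ a \emph{bigeodesic measure} if it is $\theta$-invariant and the following hold $\nu$-almost everywhere: all weights lie in $(0,\infty)$, the sequence $\gamma$ is a self-avoiding nearest-neighbour path, and every finite segment of $\gamma$ has minimal time among paths with the same endpoints. By the ergodic theorem, the limits
\[
v=\lim_{k\to\infty}\gamma_k/k,\qquad w=\lim_{k\to\infty}\tau(\gamma[0,k])/k\in(0,\infty]
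\]
then exist almost everywhere. The \emph{profile} $m_\nu$ is the image of $\nu$ under $(x,v,w)$.

\medskip\noindent\textbf{The two entropies.}
Assign each edge to the vertex $\gamma_i$ nearest to its midpoint, taking the smallest index in case of a tie. Let $V_i$ be the set of edges assigned to $\gamma_i$, and let $V_J=\bigcup_{i\in J}V_i$. For a bigeodesic probability measure $\nu$, put
\[
S_k(\nu)=\E_\nu\,\KL\big(\text{law of }(\tau_e)_{e\in V_{[0,k)}}\text{ given }\gamma\ \big\|\ F^{\otimes V_{[0,k)}}\big),
\qquad H_k(\nu)=\Ent_\nu(\gamma_1,\dots,\gamma_k).
\]
Here $\KL$ is relative entropy and $\Ent$ is Shannon entropy. The first sequence is superadditive and the second is subadditive, so we can define
\[
S(\nu)=\lim_k \frac{S_k(\nu)}k=\sup_k\frac{S_k(\nu)}k,\qquad
H(\nu)=\lim_k \frac{H_k(\nu)}k=\inf_k\frac{H_k(\nu)}k .
\]
We extend both to finite measures by $S(a\nu)=aS(\nu)$ and $H(a\nu)=aH(\nu)$. Thus $S$ is the cost of producing the weights around a given path, and $H\le|\nu|\log 2d$ measures the number of available paths.

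\medskip\noindent\textbf{The geometric condition.}
A \emph{taut polygon} is a continuous piecewise affine map $(y,t):[0,\ell]\to\R^d\times\R$ which starts at $(0,0)$, has $|y'|\le1$ and $t'\ge0$, and satisfies
\begin{equation}\label{eq:taut}
t(s')-t(s)\le\mu\big(y(s')-y(s)\big)\qquad\text{for all } s\le s'.
\end{equation}
One should think of $s$ as the number of steps and $t$ as the time spent. Then \eqref{eq:taut} says that a typical environment offers no shortcut. The profile of the polygon is the image of Lebesgue measure on $[0,\ell]$ under $(y,y',t')$. Let $\cT$ be the weak closure of the set of these profiles. It depends on $F$ only through the norm $\mu$, and each of its elements is carried by $\{w\le\mu(v)\}$.

We call $\nu$ \emph{admissible} if it is a bigeodesic measure with $\int\gamma_1\,d\nu=\xi$ and $m_\nu\in\cT$. Define
\[
I(\nu)=\begin{cases}S(\nu)-H(\nu)&\text{if $\nu$ is admissible,}\\ \infty&\text{otherwise.}\end{cases}
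\]

\begin{theorem}\label{thm:ldp}
Assume \eqref{eq:ass}. The function $I$ is nonnegative and has compact sublevel sets. For every Borel set $A\subset\cM$,
\[
-\inf_{A^\circ}I\le\liminf_{n\to\infty}\frac1n\log\PP[\nu_n\in A]\le\limsup_{n\to\infty}\frac1n\log\PP[\nu_n\in A]\le-\inf_{\overline A}I .
\]
\end{theorem}

\begin{cor}\label{cor:contr}
Each of the following satisfies a large deviation principle at speed $n$. Its rate function is good, and is obtained by minimizing $I$ over the measures $\nu$ with the corresponding image.
\begin{enumerate}
\item The length $N_n/n$. The image of $\nu$ is $|\nu|$.
\item The empirical distribution of the weights on $\Gamma_n$. The image is the law of $\tau_{\{\gamma_0,\gamma_1\}}$ under $\nu/|\nu|$.
\item The set $\Gamma_n/n$, in the Hausdorff metric. The image is the support of the $x$-marginal.
\item The marginal of $\nu_n$ on $\Omega$. At an ergodic bigeodesic measure on $\Omega$ under which $\gamma_1$ has integral $\xi$, the rate is $S-H$ if $w\le\mu(v)$, and is infinite otherwise.
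\end{enumerate}
\end{cor}

The next two results concern typical geodesics.

\begin{theorem}[Entropy formula]\label{thm:formula}
Let $\cZ$ be the set of admissible measures with $S(\nu)=H(\nu)$. It is nonempty and compact. For every open $O\supset\cZ$ there is $c>0$ such that $\PP[\nu_n\notin O]\le e^{-cn}$ for large $n$. Almost surely the sequence $(\nu_n)$ is relatively compact and all its limit points lie in $\cZ$.
\end{theorem}

\begin{theorem}\label{thm:smb}
Let $p_n(\pi)=\PP[\Gamma_n=\pi]$. Almost surely, along every subsequence on which $\nu_n$ converges to some $\nu$,
\[
-\frac1n\log p_n(\Gamma_n)\to H(\nu)=S(\nu).
\]
\end{theorem}

The event that a given path is the geodesic involves weights at all distances from the path. Theorem \ref{thm:smb} says that, for the path which actually occurs, the exponential order of its probability is nevertheless determined by the local statistics of its steps.

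\subsection{A roadmap of our arguments}

Section \ref{sec:ent} collects properties of the two entropies. The main geometric estimate is Lemma \ref{lem:slow} in Section \ref{sec:geo}. It shows that, outside an event of superexponentially small probability, the geodesic spends little time in stretches that violate \eqref{eq:taut}, at all large scales simultaneously.

In Section \ref{sec:upper} we prove the upper bound. After conditioning on an event $A$, we write $-\log\PP[A]$ as the relative entropy of the weights given the geodesic minus the entropy of the geodesic, and pass to the limit.

The lower bound is in Section \ref{sec:lower}. The difficulty is that a concatenation of geodesics need not be a geodesic. We plant pieces of $\nu$ in thin tubes along a taut polygon, and lower the weights on the planted paths slightly. Tautness supplies a $\mu$-Lipschitz potential which increases along the planted paths at their own speed. Comparing with this potential shows that the true geodesic follows almost all of the planted edges. Section \ref{sec:proofs} completes the proofs.

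Several ingredients have a history. Specific relative entropy as a rate function is due to Donsker and Varadhan \cite{DV}. Entropy functionals of environments seen from directed paths appear, in quenched form, in \cite{GRS,Gatea}. Planted fast curves describe the macroscopic deviations in \cite{Verges,DDV,Agarwal}. The parallel routes in Lemma \ref{lem:regular} go back to Kesten \cite{Kesten}. Modifying weights to attract the geodesic is in the tradition of \cite{BK}, and the FKG inequality is used for the weights off a geodesic in \cite{MSZ}. We do not need the recent results on the regularity of planar limit shapes \cite{OAI,JRS}.

\subsection{Further applications and questions}

The entropy formula bounds the total bias of the environment. For $\nu\in\cZ$, normalized to have mass one, we have $S_1(\nu)\le H(\nu)\le\log2d$. By superadditivity and monotone convergence of relative entropy, the conditional relative entropy of those weights in $V_0$ which lie at distance more than $R$ from the path tends to $0$ as $R\to\infty$. In this averaged sense, weights far from the geodesic are i.i.d.\ with law $F$. This is an FPP version of a question in \cite[Section 1.3]{MSZ}.

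The concavity argument of \cite{HW,Bates} applies to every zero of $I$, and so shows where the rate is positive.

\begin{prop}\label{prop:super}
Let $\psi:[0,\infty]\to\R$ be continuous, with $t+\psi(t)>0$ for $F$-almost every $t$. Let $\mu_\psi$ be the time constant for the weights $\tau_e+\psi(\tau_e)$. Then every $\nu\in\cZ$ satisfies
\[
\mu_\psi(\xi)\le\mu(\xi)+\int\psi(\tau_{\{\gamma_0,\gamma_1\}})\,d\nu .
\]
In particular, if $s\mapsto\mu_{s\psi}(\xi)$ is defined near $0$ and differentiable there, the integral equals the derivative for all $\nu\in\cZ$.
\end{prop}

Two questions are left open. The first is whether the entropy formula determines the environment uniquely. By Theorem \ref{thm:formula}, this would imply almost sure convergence. The second is the analogue of Theorem \ref{thm:ldp} for exponential LPP. In that model a single weight of order $n$ can attract the geodesic at exponential cost, so we expect an additional term in the rate function.

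\medskip\noindent\textbf{Notations.}
We write $B(y,r)$ for the $\ell^1$ ball in $\Z^d$ and $E(y,r)$ for its set of edges. We put $Y_r(y)=\sum_{e\in E(y,r)}\tau_e$ and $Y_r=Y_r(0)$. Let $\mu_*=\mu((1,0,\dots,0))$, so that $\mu(u)\le\mu_*|u|$. We write $\nu(f)=\int f\,d\nu$, and $a\vee b$, $a\wedge b$ for the maximum and the minimum.

\section{Entropy of the environment around a path}\label{sec:ent}

We use the standard properties of relative entropy; see e.g.\ \cite{RS}. It is jointly convex and jointly lower semicontinuous. It decreases under measurable maps, and converges along increasing $\sigma$-algebras. With respect to a product measure, it is at least the sum of the relative entropies of disjoint groups of coordinates. Finally, $\E_Qf\le\KL(Q\|P)+\log\E_Pe^f$.

Suppose that a set of edges $V$ is determined by a random variable $X$. We write
\[
\cK(V\mid X)=\E\,\KL\big(\text{law of }(\tau_e)_{e\in V}\text{ given }X\ \big\|\ F^{\otimes V}\big).
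\]
This quantity is increasing and superadditive in $V$, and it increases when $X$ is refined. We have $S_k=\cK(V_{[0,k)}\mid\gamma)$, and the superadditivity of $S_k$ follows by $\theta$-invariance.

\begin{lemma}\label{lem:affine}
If $\nu_0,\dots,\nu_j$ are the restrictions of a bigeodesic measure $\nu$ to the sets of a finite invariant partition, then $S(\nu)=\sum_cS(\nu_c)$ and $H(\nu)=\sum_cH(\nu_c)$.
\end{lemma}
\begin{proof}
Normalize $\nu$, and let $c$ be the random index of the set containing the configuration. Conditioning on $c$ changes each of $S_k$ and $H_k$ by a mutual information, which is at most $\log(j+1)$. Divide by $k$ and let $k\to\infty$.
\end{proof}

\begin{lemma}\label{lem:ac}
If $S(\nu)<\infty$, then under $\nu$ the law of any finite set of weights is absolutely continuous with respect to the product of copies of $F$. Moreover $\nu(Y_r)<\infty$ for every $r$.
\end{lemma}
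\begin{proof}
Normalize $\nu$. Given $\gamma$, a finite set of edges lies in $V_{[-k,k)}$ for some $k$, and $S_{2k}\le 2kS<\infty$. This gives the first claim.

An edge lies in $E(\gamma_i,r)$ for at most $|B(0,r)|$ indices $i$. If an edge of $V_0$ lies in one of these sets, then it lies in $E(0,r)$. By invariance,
\[
\nu(Y_r)=\sum_{j\in\Z}\E_\nu\sum_{e\in V_0\cap E(\gamma_{-j},r)}\tau_e\le|B(0,r)|\,\E_\nu\sum_{e\in V_0\cap E(0,r)}\tau_e .
\]
The last expectation is at most $\lambda^{-1}\big(S_1+|E(0,r)|\log\int e^{\lambda t}F(dt)\big)$, which is finite.
\end{proof}

\begin{lemma}\label{lem:count}
Let $\pi$ be a random path from $0$ with exactly $N$ steps. Let $i$ be independent and uniform on $\{0,\dots,N-1\}$. Then for every $k$,
\[
\Ent(\pi)\le\frac Nk\Ent\big(\pi_{i+1}-\pi_i,\dots,\pi_{i+k}-\pi_i\big)+k\log2d .
\]
\end{lemma}
\begin{proof}
For each $0\le j<k$, the path is determined by its first $j$ steps and by the blocks of $k$ steps which start at indices congruent to $j$ modulo $k$. Use subadditivity of entropy, average over $j$, and then use concavity.
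\end{proof}

\section{Geometric estimates for FPP}\label{sec:geo}

We quote the following facts, which hold for any weight law with an exponential moment and no atom at $0$; see \cite{Kesten,Talagrand} and \cite[Chapters 2 and 3]{ADH}. The function $\mu$ is a norm, and $\E T(0,u)=\mu(u)+o(|u|)$. For each $\eps>0$ there is $c>0$ such that, for large $|u|$,
\begin{equation}\label{eq:conc}
\PP\big[|T(0,u)-\mu(u)|>\eps|u|\big]\le e^{-c|u|}.
\end{equation}

\begin{lemma}\label{lem:rare}
Fix $\eps,M>0$. For large $n$, each of the following holds with probability at least $1-e^{-Mn}$.
\begin{enumerate}
\item Every self-avoiding path $\pi$ from $0$, with $k$ steps say, has at most $\eps(k\vee n)$ indices $i<k$ with $\tau_{e+\pi_i}\in A$. Here $e$ is any fixed edge, and $A$ is any fixed Borel set with $F(A)$ small enough depending on $\eps,M$.
\item Every such path has at most $\eps(k\vee n)$ edges of weight at most $u$, for some $u=u(\eps,M)\in(0,1)$.
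\item $N_n\le Kn$, for some $K=K(M)\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The edges $e+\pi_i$ are distinct. A union bound over paths and sets of indices therefore bounds the failure probability in (1) by $\sum_k(4dF(A)^\eps)^{k\vee n}$. For (2), apply (1) to $A=[0,u]$ and to the $2d$ edges at the origin, with adjusted constants. For (3), take $\eps=1/2$ in (2). If $N_n>n$ then $T(0,x_n)\ge uN_n/2$, and a Chernoff bound along one fixed path to $x_n$ finishes the proof.
\end{proof}

Given $\eps$ and $k_0$, call the ball $B(a,R)$ \emph{regular} if it has a set of at most $k_0$ exceptional vertices with the following property. Any two other vertices $y,z\in B(a,R)$ are joined inside $B(a,2R)$ by a path of time at most $\mu(z-y)+\eps R$. The exceptions are needed because, for unbounded weights, one vertex can be isolated at exponential cost.

\begin{lemma}\label{lem:regular}
For any $\eps,M>0$ there is $k_0$ such that, for all large $R$, the ball $B(0,R)$ is regular with probability at least $1-e^{-MR}$.
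\end{lemma}
\begin{proof}
Take $L$ large, and then $W$ large. Let $y,z\in B(0,R)$ with $|z-y|>L$. Divide the segment $[y,z]$ into $\lceil|z-y|/L\rceil\le4R/L$ equal parts, and round the division points to the lattice. Join each of these points to the next by the fastest path that stays within distance $W$ of the former.

Since $\E T(0,u)=\mu(u)+o(|u|)$, we can choose $L$ and $W$ so that this route has mean time at most $\mu(z-y)+\eps R/4$. The times of its parts have finite-range dependence and take finitely many distributions, each with an exponential moment. Hence the route takes more than $\mu(z-y)+\eps R/2$ with probability at most $e^{-cR}$, where $c>0$ does not depend on $y,z,R$.

Consider the coordinate axis along which $z-y$ has its smallest component in absolute value. Translating the construction along this axis by multiples of a large constant gives $k$ routes that depend on disjoint sets of edges. They start in $B(y,r)$ and end in $B(z,r)$, for some $r=r(k)\ge L$. Choose $k$ with $kc>M+1$. Outside an event of probability at most $\frac12e^{-MR}$, every pair $y,z$ then has a route of time at most $\mu(z-y)+\eps R/2$.

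Call $y$ exceptional if $Y_r(y)>\eps R/4$. This has probability at most $Ce^{-c'R}$, with $c'>0$. If there are more than $k'|B(0,2r)|$ exceptional vertices in $B(0,R)$, then $k'$ of them have disjoint $r$-balls. The probability of this is at most $(CR^de^{-c'R})^{k'}$, which is at most $\frac12e^{-MR}$ if $k'$ is large.

Two non-exceptional vertices can be joined to the ends of their route in total time $\eps R/2$. If $|z-y|\le L$, they can be joined directly inside $B(y,r)$.
\end{proof}

Fix a truncation level $b<\infty$. Let $t(i)$ be the sum of $\tau_e\wedge b$ over the first $i$ edges of $\Gamma_n$, and interpolate linearly. We measure subsets of $[0,N_n]$ by $dt$. Given $\eps$ and $R_1$, call an interval $[i,j]$ with integer endpoints \emph{slow} if its measure $\Delta=t(j)-t(i)$ satisfies
\[
\Delta\ge R_1\qquad\text{and}\qquad\mu(\Gamma_n[j]-\Gamma_n[i])<(1-\eps)\Delta .
\]

\begin{lemma}\label{lem:slow}
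Fix $b,K,M>0$ and $0<\eps<1/2$. There is $R_1$ such that, for large $n$, the following holds with probability at least $1-e^{-Mn}$. If $N_n\le Kn$, then the union of all slow intervals has measure at most $\eps n$.
\end{lemma}
\begin{proof}
Choose $c_0$ with $|u|\le c_0\mu(u)$ for all $u$. Apply Lemma \ref{lem:regular} with parameters $\eps/(2c_0+2)$ and $M'$, where $M'$ is chosen at the end. To a slow interval $[i,j]$ we attach the ball of radius $R=\lceil c_0\Delta\rceil+k_0$ around $\Gamma_n[i]$. If $R_1$ is large, then $R\le(c_0+1)\Delta$.

This ball is not regular. Indeed, it contains the first $k_0+1$ and the last $k_0+1$ vertices of the interval. If it were regular, each of these two groups would contain a non-exceptional vertex. As $\Gamma_n$ is a geodesic, we would get
\[
\Delta-2k_0b\le(1-\eps)\Delta+2k_0\mu_*+\eps\Delta/2,
\]
which is false when $R_1$ is large.

Put $A=12\mu_*(c_0+1)+1$. The \emph{enlargement} of an interval of measure $\Delta$ is obtained by extending it by measure $A\Delta$ on each side. Select slow intervals $J_1,J_2,\dots$ successively. At each step take one of largest measure among those not contained in the union of the previous enlargements. Write $\Delta_a$ and $R_a$ for the measure and the radius of $J_a$.

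We claim that the doubled balls attached to the selected intervals are disjoint. Suppose that those of $J_a$ and $J_{a'}$ meet, with $a<a'$, and let $J$ be the convex hull of $J_a\cup J_{a'}$. The vertices of $\Gamma_n$ at the two ends of $J$ are within distance $6R_a$. The measure of $J$ exceeds $A\Delta_a$, because $J_{a'}$ is not contained in the enlargement of $J_a$. By the choice of $A$, the interval $J$ is slow. It contains $J_a$ and has larger measure, which contradicts the choice of $J_a$.

The enlargements cover all slow intervals. So if the conclusion fails, some path from $0$ with at most $Kn$ steps carries the centres of irregular balls, whose doubles are disjoint and whose radii have sum at least $c_1n$. Here $c_1=\eps c_0/(2A+1)$ does not depend on $M'$.

There are at most $C(4d)^{Kn}$ choices of the path and the centres. The events that these balls are irregular are independent. Suppose that $\sum_{R\ge1}e^{-M'R/2}\le1$. Summing over the radii then bounds the failure probability by $C(4d)^{Kn}e^{-M'c_1n/2}$. It remains to take $M'$ large.
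\end{proof}

\section{The upper bound}\label{sec:upper}

Fix a metric for the weak topology on $\cM$. We prove the following statement, which is used for both Theorem \ref{thm:ldp} and Theorem \ref{thm:smb}.

\begin{prop}\label{prop:upper}
Let $\nu\in\cM$ and $M<\infty$. Along some subsequence, let $A_n$ be events with $\PP[A_n]\ge e^{-Mn}$. Suppose that $N_n$ is constant on $A_n$, and that $\nu_n\to\nu$ uniformly on $A_n$. Then $\nu$ is admissible. Moreover, if $\Ent_n$ denotes the entropy of $\Gamma_n$ conditioned on $A_n$, then
\begin{equation}\label{eq:two}
\limsup\frac{\Ent_n}n\le H(\nu),\qquad \liminf\frac{\Ent_n-\log\PP[A_n]}n\ge S(\nu).
\end{equation}
\end{prop}

Throughout this section $n$ runs along the subsequence, and $N$ is the value of $N_n$ on $A_n$. Thus $N/n\to|\nu|\ge|\xi|$. Every event of probability at least $1-e^{-(M+1)n}$ meets $A_n$. To prove a property of $\nu$, we may therefore choose configurations in $A_n$ which satisfy the conclusions of Section \ref{sec:geo}.

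\subsection{The limit is a bigeodesic measure}

If $f$ is bounded and is Lipschitz in $x$, then $\nu_n(f\circ\theta)-\nu_n(f)=O(1/n)$. So $\nu$ is invariant. Also $\nu_n(\gamma_1)=x_n/n$, so $\nu(\gamma_1)=\xi$.

Consider the set on which $\gamma[-l,l]$ is a self-avoiding nearest-neighbour path of minimal time. It is closed, and its complement has $\nu_n$-measure $O(l/n)$. Hence the complement is $\nu$-null.

Finally, apply Lemma \ref{lem:rare}(1) to the open set $[0,u)\cup(1/u,\infty]$, with $u$ small. It gives $\nu(\tau_e\in\{0,\infty\})=0$ for every edge $e$.

\subsection{Tautness of the profile}

Fix $b<\infty$. Define $w^b$ like $w$, using the weights $\tau_e\wedge b$, and let $m^b$ be the image of $\nu$ under $(x,v,w^b)$. Since $w^b\uparrow w$ and $\cT$ is closed, it suffices to show that $m^b\in\cT$. Fix $0<\eps<1/3$, and choose configurations in $A_n$ which satisfy Lemma \ref{lem:slow} with $K=|\nu|+1$. On $\R^d\times\R$ we use the norm $\|(u,s)\|=\mu(u)+|s|$.

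\medskip\noindent\textbf{A polygon with almost the right profile.}
Let $X(s)=(\Gamma_n[s],t(s))$, linearly interpolated. Cut $[0,N]$ into blocks of length $k$, the last of which may be shorter. Let $\bar X=(\bar y,\bar t)$ be the function which is affine on each block and agrees with $X$ at the block endpoints. Let $\delta_j$ be the maximum of $\|X-\bar X\|$ on the $j$-th block.

For a point of $\Omega$, let $t_i$ be the signed truncated time along $\gamma$ from $\gamma_0$ to $\gamma_i$. Define the bounded continuous functions
\[
\alpha_k=\frac{(\gamma_k,t_k)}k,\qquad \beta_k=\frac1k\max_{|i|\le k}\|(\gamma_i,t_i)-i\alpha_k\| .
\]
By the ergodic theorem, $\alpha_k\to(v,w^b)$ and $\beta_k\to0$ in $L^1(\nu)$.

Let $i$ be an index in a complete block $j$, and evaluate $\alpha_k,\beta_k$ at $\theta^i(\tau,\Gamma_n)$. On this block $X$ is within $k\beta_k$ of an affine function of slope $\alpha_k$. Therefore $\delta_j\le2k\beta_k$ and $\|\bar X'-\alpha_k\|\le2\beta_k$. Average over $i$, and let $n\to\infty$ and then $k\to\infty$. We obtain
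\begin{equation}\label{eq:dev}
\frac1n\sum_j\delta_j\to0,
\end{equation}
and the profile of $s\mapsto\bar X(ns)/n$ tends to $m^b$.

\medskip\noindent\textbf{Making the polygon taut.}
Call an interval $(s,s')$ \emph{loose} if
\[
\mu(\bar y(s')-\bar y(s))<(1-3\eps)(\bar t(s')-\bar t(s)),
\]
and let $\cL$ be the union of all loose intervals. If a loose interval lies in one block, then the whole open block is loose. So $\cL$ is a union of loose intervals whose closures contain an endpoint of both their first block and their last block. In particular $\cL$ has finitely many components.

Take such an interval, of $d\bar t$-measure $\Delta$. Let $\delta$ be the larger of the two numbers $\delta_j$ for its first and last block. Put $R_2=2R_1+4b+2\mu_*$, and call the interval \emph{short} if $\Delta\le(4\delta+R_2)/\eps$. A short interval lies within $d\bar t$-distance $(4\delta_j+R_2)/\eps$ of an endpoint of some block $j$. Hence the short intervals cover $d\bar t$-measure at most $4\eps^{-1}\sum_j(4\delta_j+R_2)$.

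If the interval is not short, round its endpoints inward to integers. The resulting interval has $dt$-measure at least $\Delta-2\delta-2b\ge\Delta/2\ge R_1$. The $\mu$-norm of the displacement of $\Gamma_n$ across it is at most
\[
(1-3\eps)\Delta+2\delta+2\mu_*<(1-\eps)(\Delta-2\delta-2b).
\]
So it is slow. Any compact subset of the union of the intervals that are not short can be covered by finitely many of them, with no point covered more than twice. By Lemma \ref{lem:slow}, this union has $d\bar t$-measure at most $4\eps n$.

Now let $\tilde t(s)$ be $1-3\eps$ times the $d\bar t$-measure of $[0,s]\setminus\cL$. Then $(\bar y,\tilde t)$ is a taut polygon. Indeed, $\tilde t$ is constant on a loose interval, and on any other interval \eqref{eq:taut} holds by the definition of loose. By \eqref{eq:dev} and the two bounds above,
\[
\limsup_{k\to\infty}\limsup_{n\to\infty}\frac1n\int_0^N|\tilde t'-\bar t'|\,ds\le(3b|\nu|+4)\eps .
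\]
Rescaling by $n$ preserves tautness, and $\eps$ is arbitrary. So $m^b\in\cT$, and $\nu$ is admissible.

\subsection{Entropy bounds}

Let $Q_n=\PP[\,\cdot\mid A_n]$. Let $\bar\nu_n$ be the law of $\theta^i(\tau,\Gamma_n)$, where $\tau$ has law $Q_n$ and $i$ is independent and uniform on $\{0,\dots,N-1\}$. Then $\bar\nu_n$ converges to the $\Omega$-marginal $\bar\nu$ of $\nu/|\nu|$. The function $H_k$ is continuous, so Lemma \ref{lem:count} gives $\limsup\Ent_n/n\le|\nu|H_k(\bar\nu)/k$. Letting $k\to\infty$ proves the first bound in \eqref{eq:two}.

For the second bound, note that
\[
\KL\big(Q_n[\,\cdot\mid\Gamma_n=\pi]\,\big\|\,\PP\big)=-\log\PP[A_n,\Gamma_n=\pi].
\]
Averaging over $\pi$ shows that $\Ent_n-\log\PP[A_n]$ equals $\cK(\text{all edges}\mid\Gamma_n)$ under $Q_n$. Define the cells $V_i$ of the finite path as before, using the indices $0,\dots,N$. The sets $V_{[i,i+k)}$ are disjoint as $i$ ranges over a residue class modulo $k$. By superadditivity,
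\begin{equation}\label{eq:super}
\Ent_n-\log\PP[A_n]\ge\frac1k\sum_{i=0}^{N-1}\cK(V_{[i,i+k)}\mid\Gamma_n).
\end{equation}

Fix $r$. For a point of $\Omega$, let $W=V_{[0,k)}\cap E(0,r)$, and put $\cK_r=\cK(W\mid\gamma[-r,r],W)$. By the monotonicity properties of $\cK$, the right-hand side of \eqref{eq:super} is at least $(N/k)\cK_r(\bar\nu_n)$.

We claim that the law of the triple $\big(\gamma[-r,r],W,(\tau_e)_{e\in W}\big)$ under $\bar\nu_n$ converges to its law under $\bar\nu$. The only issue is that $W$ may depend on distant indices of the path. Let $W^l$ be the same set computed from $\gamma[-l,l]$ alone. With $W^l$ in place of $W$, the triple is a continuous function on $\Omega$.

If $W\ne W^l$, then the path visits $B(0,2r)$ at some index outside $[-l,l]$. The path has minimal time. So, unless we are within $l$ steps of an end of $\Gamma_n$, the configuration lies in the closed set
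\[
C_l=\big\{\tau(\gamma[0,l])\wedge\tau(\gamma[-l,0])\le Y_{2r}\big\}.
\]
We have $\limsup_n\bar\nu_n(C_l)\le\bar\nu(C_l)$. This tends to $0$ as $l\to\infty$, because $w>0$ and $Y_{2r}<\infty$ almost everywhere. The claim follows.

Now $\cK_r$ is the relative entropy of the law of the triple with respect to the law obtained by resampling its weights from $F$. By lower semicontinuity, $\liminf_n\cK_r(\bar\nu_n)\ge\cK_r(\bar\nu)$. As $r\to\infty$, the triples generate increasing $\sigma$-algebras, and $\cK_r(\bar\nu)\uparrow S_k(\bar\nu)$. Letting $k\to\infty$ completes the proof of Proposition \ref{prop:upper}. \qed

\section{The lower bound via planting}\label{sec:lower}

\begin{prop}\label{prop:lower}
If $I(\nu)<\infty$ and $O$ is an open set containing $\nu$, then
\[
\liminf_{n\to\infty}\frac1n\log\PP[\nu_n\in O]\ge-I(\nu).
\]
\end{prop}

Consider continuous functions $f$ on $\R^d\times\Omega$, bounded by $1$, which depend only on $x$, on $\gamma[-r,r]$ and on the weights in $E(0,r)$ for some $r\ge1$, and which satisfy
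\begin{equation}\label{eq:lip}
|f(x,\tau,\gamma)-f(x',\tau',\gamma)|\le|x-x'|+\sum_{e\in E(0,r)}|\tau_e-\tau'_e|\wedge1 .
\end{equation}
These functions generate the weak topology on $\cM$. Fix finitely many of them, with a common $r$, and regard them as one vector-valued function $f$. It suffices to prove that, for every $0<\eps<1$ and all large $n$,
\begin{equation}\label{eq:goal}
\PP\big[|\nu_n(f)-\nu(f)|\le C\eps\big]\ge\tfrac12e^{-n(I(\nu)+\eps)} .
\end{equation}
In this section $C$ and the implicit constants depend only on $d,F,\nu,f$. The value of $C$ may change from line to line.

\subsection{Parameters and classes}

Apply Lemma \ref{lem:rare} with $M=|I(\nu)|+3$. It gives $K\ge1$, independent of $\eps$, and $u\in(0,1)$ such that the event
\[
\cG=\{N_n\le Kn,\text{ and at most $\eps n$ edges of $\Gamma_n$ have weight at most }u\}
\]
has probability at least $1-2e^{-Mn}$.

Write $\tau_e=q(\omega_e)$, where the $\omega_e$ are i.i.d.\ uniform on $(0,1)$ and $q$ is the left-continuous quantile function of $F$. Since $F$ has no atoms, $q$ is strictly increasing, and $\omega_e=F([0,\tau_e])$. Define the \emph{gain} of an edge by
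\[
G_e=q(\omega_e)-q((1-\delta)\omega_e),
\]
regarded as a function of $\tau_e$. By Lemma \ref{lem:ac}, $\nu$-almost everywhere $G_e>0$, and $G_e\to0$ as $\delta\to0$. Put $e_0=\{\gamma_0,\gamma_1\}$ and
\[
g=\sum_{e\in E(0,r)}G_e\wedge1,\qquad Z=(1+\tau_{e_0}-AG_{e_0})\vee0 .
\]
We choose the parameters in the following order.
\begin{enumerate}
\item $\delta>0$ is so small that $\nu(g)\le\eps$ and $-|\nu|\log(1-\delta)\le\eps/2$.
\item $A\ge1$ is so large that $\nu(Z)\le\eps u$. This is possible by dominated convergence.
\item $\eta>0$ satisfies $A\eta\le\eps u$, and is small compared with $\eps$ and with the reciprocals of the constants $C$.
\item $w_0>0$ satisfies $\nu(w\le w_0)\le\eta$ and $\nu(w=w_0)=0$.
\item $\rho>0$ is so small that $10\mu_*\rho<\eta w_0$ and $C\rho S(\nu)\le\eta w_0$. We put $\kappa=\eta\rho$.
\end{enumerate}

Let $\Phi=(\gamma_1,\tau_{e_0},f,g,Z)$, and let $\bar\Phi$ be the limit of its ergodic averages under $\nu$. The first two entries of $\bar\Phi$ are $v$ and $w$. Since $m_\nu\in\cT$, we have $w\le\mu(v)\le\mu_*$ and $|x|\le|\nu|$ almost everywhere. So $(x,\bar\Phi)$ is bounded.

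Up to an $m_\nu$-null set, divide the part of the support of $m_\nu$ in $\{w>w_0\}$ among finitely many disjoint boxes. We take these boxes in $\{w\ge w_0\}$, with diameter at most $\kappa$ and with $m_\nu$-null boundaries. Split the preimage of each box into finitely many invariant sets on which $\bar\Phi$ varies by at most $\kappa$, and discard the null ones. We call the resulting sets $X_c$ the \emph{classes}.

Let $\nu^c$ be the restriction of $\nu$ to $X_c$, normalized to have mass one. Let $(x^c,\Phi^c)$ be the value of $(x,\bar\Phi)$ at a typical point of $X_c$. The first two entries of $\Phi^c$ satisfy $w^c>w_0$ and $|v^c|\ge w_0/\mu_*$.

\subsection{Planting one block}

Fix a class $c$ and a large integer $L$. The \emph{tube} $\cU^c$ is the graph induced on the vertices within distance $3\rho L$ of the segment $[0,Lv^c]$. For a self-avoiding path $\pi$ from $0$ with $L$ steps, let $A_\pi$ be the event that the following two conditions hold.
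\begin{itemize}
\item[(B1)] Among the paths in $\cU^c$ with the same endpoints, $\pi$ is the unique one of minimal time.
\item[(B2)] For every $0\le j\le L$ we have $Y_r(\pi_j)\le\kappa L$ and
\[
\Big|\sum_{i<j}\Phi\big(x^c,\theta^i(\tau,\pi)\big)-j\Phi^c\Big|\le3\kappa L .
\]
\end{itemize}
In (B2) the norm is the largest of the norms of the entries. In particular, $\pi_j$ is within $3\kappa L$ of $jv^c$, and $\tau(\pi[0,j])$ is within $3\kappa L$ of $jw^c$.

Let $\cN(\pi)=\bigcup_jE(\pi_j,r)$. Condition (B2) depends only on the weights in $\cN(\pi)$. So $A_\pi$ depends only on the weights in the tube, and it is increasing in the weights outside $\cN(\pi)$.

\begin{lemma}\label{lem:block}
There is $z^c=z^c(L)\in\Z^d$ such that, as $L\to\infty$,
\[
\sum_{\pi:\,\pi_L=z^c}\PP[A_\pi]\ge\exp\Big(-L\big(S(\nu^c)-H(\nu^c)+C\rho w_0^{-1}S(\nu^c)+o(1)\big)\Big).
\]
\end{lemma}
\begin{proof}
By Lemma \ref{lem:affine}, $S(\nu^c)<\infty$. Consider the event
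\[
\cB=\big\{|\gamma_i-iv^c|\le2\kappa(|i|\vee L)\text{ for all }i\in\Z\big\},
\]
which depends only on $\gamma$. By the ergodic theorem $\nu^c(\cB)\to1$.

On $\cB$, each edge of $\cU^c$ is within distance $4\rho L$ of $\gamma[0,L]$. So the vertex $\gamma_j$ to which it is assigned is within distance $8\rho L$ of the segment $[0,Lv^c]$. If $j$ is at distance $m$ from $[0,L]$, this gives $m|v^c|\le8\rho L+2\kappa(L+m)$. Hence the edges of the tube lie in $V_J$, for a deterministic interval $J$ of length at most $(1+a)L$, where $a=C\rho/w_0$.

Let $Q$ be the joint law of $\pi=\gamma[0,L]$ and the weights in the tube, under $\nu^c$ conditioned on $\cB$. This conditioning does not change the law of the weights given $\gamma$. Therefore, under $Q$,
\[
\cK(\cU^c\mid\pi)\le\frac{(1+a)L\,S(\nu^c)}{\nu^c(\cB)} .
\]
The conditioning changes the law of $\pi$ by $o(1)$ in total variation, and $\pi$ takes at most $(2d)^L$ values. So $\Ent_Q(\pi)\ge LH(\nu^c)-o(L)$.

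Let $\Lambda$ be the product of counting measure on the $(2d)^L$ walks from $0$ and the i.i.d.\ law of the weights in the tube. We have shown that
\begin{equation}\label{eq:blockKL}
\int\log\frac{dQ}{d\Lambda}\,dQ=\cK(\cU^c\mid\pi)-\Ent_Q(\pi)\le L\big((1+a)S(\nu^c)-H(\nu^c)\big)+o(L).
\end{equation}

Let $\cA$ be the set of pairs of a path and weights which satisfy (B1) and (B2), so that $\Lambda(\cA)=\sum_\pi\PP[A_\pi]$. We have $Q(\cA)\to1$. Indeed, (B1) holds almost surely, because $\gamma$ has minimal time and Lemma \ref{lem:ac} excludes ties. Condition (B2) holds with probability tending to $1$ by the ergodic theorem, applied to $\Phi$ and to the integrable function $Y_r$. Here replacing $x$ by $x^c$ changes $f$ by at most $\kappa$, and replacing $\gamma$ by $\pi$ affects at most $2r$ bounded terms.

By the log-sum inequality, the left-hand side of \eqref{eq:blockKL} is at least
\[
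-Q(\cA)\log\Lambda(\cA)-(1-Q(\cA))L\log2d-\log2 .
\]
This gives the required bound for $\Lambda(\cA)$. There are only polynomially many possible endpoints, and we let $z^c$ be the one that contributes most.
\end{proof}

\subsection{Planting along a polygon}

Choose a taut polygon $(y,t)$ on $[0,\ell]$ whose profile is very close to $m_\nu$. We may assume that $|\ell-|\nu||\le\eta$ and $|y(\ell)-\xi|\le\eta$. The set of $s$ for which $(y,y',t')$ lies in a given box is a finite union of intervals, and its length is as close as we wish to the $m_\nu$-measure of that box.

We can therefore choose finitely many disjoint closed intervals in $[0,\ell]$, each labelled by a class, with the following properties. On an interval labelled $c$, the polygon is affine, and $(y,y',t')$ is within $\kappa$ of $(x^c,v^c,w^c)$. The intervals labelled $c$ have total length at most $\nu(X_c)$, and the deficits sum over $c$ to at most $\eta$.

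On these intervals $t'\ge w_0$, and so $|y'|\ge w_0/\mu_*$. After shrinking the intervals slightly, $t$ takes disjoint sets of values on them. By \eqref{eq:taut}, their images under $y$ are then disjoint segments.

Let $L=\lfloor\zeta n\rfloor$, where $\zeta>0$ is a constant that is small depending on all the previous choices. Dilate the chosen intervals by $n$. Fill each with as many subintervals of length $L$ as possible, leaving gaps of length $\eta L$ between them. List all these subintervals in increasing order as $[s_k,s_k+L]$, for $1\le k\le p$. The number $p$ is bounded in $n$. If $p_c$ of them have label $c$, then
\begin{equation}\label{eq:numbers}
p_cL\le n\nu(X_c),\qquad n|\nu|-pL\le C\eta n .
\end{equation}

Let $a_k$ be a lattice point nearest to $ny(s_k/n)$. Let $\cU_k=a_k+\cU^c$, where $c$ is the label of the $k$-th subinterval. This tube lies within distance $4\rho L$ of the corresponding piece of the dilated polygon. Since $10\mu_*\rho<\eta w_0$ and $\zeta$ is small, the tubes are disjoint.

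Fix shortest lattice paths $D_0,\dots,D_p$, called \emph{connectors}. The first goes from $0$ to $a_1$. The path $D_k$ goes from $a_k+z^c$ to $a_{k+1}$, where $a_{p+1}=x_n$. Let $D$ be the set of their edges. By \eqref{eq:numbers}, (B2) and $|y'|\le1$,
\begin{equation}\label{eq:conn}
\sum_{k=0}^p|D_k|\le C\eta n .
\end{equation}

Consider a tuple $\boldsymbol\pi=(\pi^1,\dots,\pi^p)$, where $\pi^k$ is a path with $L$ steps from $a_k$ to $a_k+z^c$. Let $\Pi$ be the set of edges of these paths, and let $\cN=\bigcup_k\cN(\pi^k)$. Let $\cF$ be the event that every path which avoids $\cN$, and which joins two vertices $z,z'\in B(0,Kn)$, has time at least $\mu(z'-z)-\kappa L$. By \eqref{eq:conc} and a union bound, $\PP[\cF]\ge1/2$ for large $n$.

Let $\cA_{\boldsymbol\pi}$ be the intersection of $\cF$ with the translated events $A_{\pi^k}$. All these events are increasing in the weights outside $\cN$, and $\cF$ does not depend on the weights in $\cN$. The Harris--FKG inequality, applied given the weights in $\cN$, yields
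\begin{equation}\label{eq:fkg}
\PP[\cA_{\boldsymbol\pi}]\ge\tfrac12\prod_k\PP[A_{\pi^k}].
\end{equation}

We now modify the configurations in $\cA_{\boldsymbol\pi}$. First multiply $\omega_e$ by $1-\delta$ for each $e\in\Pi$, and call the resulting weights $\tau^\flat$. Then multiply the uniform variable of each $e\in D$ by $1/2$, and call the resulting weights $\hat\tau$. Thus
\[
\hat\tau\le\tau^\flat\le\tau,\qquad \hat\tau=\tau^\flat\text{ off }D,\qquad \hat\tau\le q(1/2)\text{ on }D .
\]
The image $\hat\cA_{\boldsymbol\pi}$ of $\cA_{\boldsymbol\pi}$ has probability $(1-\delta)^{pL}2^{-|D|}\PP[\cA_{\boldsymbol\pi}]$.

These images are disjoint for different tuples. Indeed, $D$ is deterministic, so $\hat\tau$ determines $\tau^\flat$. Under $\tau^\flat$, each $\pi^k$ is still the unique fastest path in $\cU_k$ between two deterministic endpoints.

Sum over $\boldsymbol\pi$, using \eqref{eq:fkg} and Lemma \ref{lem:block}. By Lemma \ref{lem:affine}, \eqref{eq:numbers} and $H(\nu^c)\le\log2d$,
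\[
\sum_cp_cL\big(S(\nu^c)-H(\nu^c)+C\rho w_0^{-1}S(\nu^c)\big)\le n\big(I(\nu)+C\eta\big).
\]
Together with \eqref{eq:conn} and the choice of $\delta$, this shows that the union of the events $\hat\cA_{\boldsymbol\pi}$ has probability at least $e^{-n(I(\nu)+\eps)}$ for large $n$. Intersecting with $\cG$ removes at most half of this probability. So \eqref{eq:goal}, and hence Proposition \ref{prop:lower}, follows from the next lemma.

\begin{lemma}\label{lem:follow}
For large $n$, if $\hat\tau\in\hat\cA_{\boldsymbol\pi}\cap\cG$, then the empirical environment of $\hat\tau$ satisfies $|\nu_n(f)-\nu(f)|\le C\eps$.
\end{lemma}

\subsection{The geodesic follows the planted blocks}

We prove Lemma \ref{lem:follow}. Let $\hat\Gamma$ be the geodesic from $0$ to $x_n$ for $\hat\tau$. We write $\tau\in\cA_{\boldsymbol\pi}$ for the weights before modification, and $G(\cdot)$ for the sum of their gains over a set of edges.

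\medskip\noindent\textbf{Step 1: a potential.}
Define
\[
\phi(z)=\min_{s\in[0,\ell]}\big(nt(s)+\mu(z-ny(s))\big).
\]
Then $|\phi(z)-\phi(z')|\le\mu(z-z')$, and \eqref{eq:taut} gives $\phi(ny(s))=nt(s)$. By (B2) and the placement of the blocks, for every $k$ and all $i\le j$,
\begin{equation}\label{eq:calib}
\phi(\pi^k_j)-\phi(\pi^k_i)=\tau(\pi^k[i,j])+O(\kappa L).
\end{equation}
Since $t$ is nondecreasing, it follows that $\tau(\Pi)\le\phi(x_n)-\phi(0)+C\eta n$. The blocks and the connectors form a walk from $0$ to $x_n$. Hence
\begin{equation}\label{eq:above}
\hat\tau(\hat\Gamma)\le\hat\tau(\Pi)+C\eta n\le\phi(x_n)-\phi(0)-G(\Pi)+C\eta n .
\end{equation}

\medskip\noindent\textbf{Step 2: short paths do not beat the potential.}
We claim that every path $\sigma$ in $B(0,Kn)$ from $z$ to $z'$, with at most $\rho L$ steps, satisfies
\begin{equation}\label{eq:short}
\tau(\sigma)\ge\phi(z')-\phi(z)-C\kappa L .
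\end{equation}
If $\sigma$ avoids $\cN$, this follows from $\cF$. Otherwise $\sigma$ comes within distance $r$ of some $\pi^k$. It then lies in $\cU_k$, so $k$ is unique.

Consider the first and the last vertex of $\sigma$ within distance $r$ of $\pi^k$. Say that they lie in $B(\pi^k_i,r)$ and $B(\pi^k_j,r)$. The event $\cF$ applies to the parts of $\sigma$ before the first and after the last of these vertices. By (B2), the middle part can be extended to a walk in $\cU_k$ from $\pi^k_i$ to $\pi^k_j$, at an extra cost of at most $2\kappa L$. By (B1), this walk is no faster than the segment of $\pi^k$ between these two vertices. Now \eqref{eq:calib} gives \eqref{eq:short}.

\medskip\noindent\textbf{Step 3: most of the gain is collected.}
Walk along $\hat\Gamma$. Whenever we are at a vertex of a connector that has not yet been used, skip to the last vertex of $\hat\Gamma$ on that connector, and declare the connector used. By \eqref{eq:conn}, the total change of $\phi$ across the skips is at most $C\eta n$. What remains consists of at most $p+2$ subpaths, which contain no edge of $D$. Cut them into \emph{pieces} of at most $\rho L$ steps. On $\cG$ we can do this with at most $Cn/(\rho L)$ pieces, all lying in $B(0,Kn)$.

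If a piece does not meet any $\pi^k$, then $\hat\tau=\tau$ on it, and \eqref{eq:short} applies. Otherwise it meets exactly one $\pi^k$, and it lies in $\cU_k$. Let $\pi^k_i$ and $\pi^k_j$ be its first and last vertex on $\pi^k$. Before and after these vertices we again have $\hat\tau=\tau$, and \eqref{eq:short} applies.

Let $\sigma$ be the middle part of the piece, and let $\sigma'$ be the segment of $\pi^k$ with the same endpoints. Since $\sigma$ avoids $D$ and is part of a geodesic,
\[
\tau^\flat(\sigma)=\hat\tau(\sigma)\le\hat\tau(\sigma')\le\tau^\flat(\sigma').
\]
Uniqueness of the fastest path in the tube gives $\sigma=\sigma'$. There are two cases.
\begin{itemize}
\item If $i\ge j$, then by \eqref{eq:calib} the increment of $\phi$ along $\sigma$ is at most $C\kappa L$.
\item If $i<j$, then this increment is at most $\hat\tau(\sigma)+G(\sigma)+C\kappa L$. In this case we say that the edges of $\sigma$ are \emph{followed}.
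\end{itemize}

Let $\Pi'\subset\Pi$ be the set of followed edges. Sum over all pieces and skips. Since $\kappa/\rho=\eta$, we obtain
\[
\phi(x_n)-\phi(0)\le\hat\tau(\hat\Gamma)+G(\Pi')+C\eta n .
\]
Comparing this with \eqref{eq:above} gives
\begin{equation}\label{eq:gain}
G(\Pi\setminus\Pi')\le C\eta n .
\end{equation}

\medskip\noindent\textbf{Step 4: the two sets of edges almost coincide.}
By (B2) and \eqref{eq:numbers}, the sum of $Z$ along the planted paths is at most $n(\nu(Z)+C\eta)$. By the definition of $Z$ and by \eqref{eq:gain},
\[
\sum_{e\in\Pi\setminus\Pi'}(1+\tau_e)\le CA\eta n+n(\nu(Z)+C\eta)\le C\eps un .
\]
In particular $|\Pi\setminus\Pi'|\le C\eps n$. The first inequality in \eqref{eq:above} now gives
\[
\hat\tau(\hat\Gamma\setminus\Pi')\le\hat\tau(\Pi\setminus\Pi')+C\eta n\le C\eps un .
\]
So at most $C\eps n$ edges of $\hat\Gamma\setminus\Pi'$ have weight more than $u$. On $\cG$, at most $\eps n$ of them have weight at most $u$. Hence $|\hat\Gamma\setminus\Pi'|\le C\eps n$.

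\medskip\noindent\textbf{Step 5: comparing the environments.}
Call an index $i$ of $\hat\Gamma$ \emph{matched} if the $2r$ edges around it are followed edges of a single piece, and $E(\hat\Gamma[i],r)$ contains no edge of $D$. The number of pieces is bounded in $n$. So by Step 4 and \eqref{eq:conn}, all but $C\eps n$ indices of $\hat\Gamma$ are matched. The matched indices correspond injectively to vertices $\pi^k_j$, and they account for all but $C\eps n$ of these vertices.

At a matched index the two paths agree, with the same orientation, for $r$ steps on each side. The rescaled position is within $C\kappa$ of $x^c$, where $c$ is the label of the block. Each nearby weight $\hat\tau_e$ equals either $\tau_e$ or $\tau_e-G_e$. By \eqref{eq:lip}, the value of $f$ seen from $\hat\Gamma$ differs from its value in (B2) by at most $C(\kappa+g)$.

Finally, by (B2) and \eqref{eq:numbers}, the sums of $f$ and $g$ along all the planted paths are $n(\nu(f)+O(\eta))$ and $n(\nu(g)+O(\eta))$. Since $\nu(g)\le\eps$, we conclude that $|\nu_n(f)-\nu(f)|\le C\eps$. \qed

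\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:ldp}]
Fix $\nu\in\cM$, and let $O_\delta$ be the open ball of radius $\delta$ around it. Suppose that
\[
a=-\lim_{\delta\downarrow0}\limsup_{n\to\infty}\frac1n\log\PP[\nu_n\in O_\delta]
\]
is finite. When $\nu_n$ is close to $\nu$, the length $N_n$ takes only $O(n)$ values. So along a subsequence we can find events $A_n$ as in Proposition \ref{prop:upper}, with $\PP[A_n]\ge e^{-(a+o(1))n}$. That proposition gives $I(\nu)\le a$. Combining this with Proposition \ref{prop:lower}, for every $\nu$ we have
\[
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\frac1n\log\PP[\nu_n\in O_\delta]
=\lim_{\delta\downarrow0}\liminf_{n\to\infty}\frac1n\log\PP[\nu_n\in O_\delta]=-I(\nu).
\]
By \cite[Theorem 4.1.11]{DZ}, $I$ is a rate function and the weak large deviation principle holds.

If $N_n\le Kn$, then $\nu_n$ has mass at most $K$ and is carried by $\{|x|\le K\}\times\Omega$. Such measures form a compact set. So Lemma \ref{lem:rare}(3) gives exponential tightness, and \cite[Lemma 1.2.18]{DZ} completes the proof.
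\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:contr}]
The maps in (1), (2) and (4) are continuous on $\{|\nu|\ge|\xi|/2\}$, so the contraction principle applies. For the last assertion in (4), note that $S$ and $H$ do not depend on the position variable. If $w>\mu(v)$, then no lift of the measure to $\R^d\times\Omega$ is admissible. If $w\le\mu(v)$, take the position to be independent and uniform on the segment $[0,\xi]$. The resulting profile is that of the taut polygon $s\mapsto(sv,sw)$.

For (3), suppose that $\nu_n\to\nu$ along some sequence of realizations. Every point in the support of the $x$-marginal of $\nu$ is a limit of points of $\Gamma_n/n$. Conversely, suppose that points of $\Gamma_n/n$ converge to $z$. As $\Gamma_n$ is a path, for small $s$ the closed ball of radius $2s$ around $z$ has $\nu_n$-measure at least $s-o(1)$. So $z$ belongs to the support.

Thus $\Gamma_n/n$ converges to the support in the Hausdorff metric. It follows that the pair $(\nu_n,\Gamma_n/n)$ satisfies the local estimates in the previous proof. The rate is $I(\nu)$ when the second entry is the support of the $x$-marginal, and is infinite otherwise. The pair is exponentially tight, so it satisfies a large deviation principle. We conclude by projecting onto the second entry.
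\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
The set $\cZ$ is the zero set of the good rate function $I$, so it is nonempty and compact. The infimum of $I$ over the closed set $\cM\setminus O$ is positive, which gives the exponential bound. The almost sure statement follows from the Borel--Cantelli lemma, applied to a countable base of neighbourhoods of $\cZ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smb}]
By Theorem \ref{thm:formula}, we may assume that every limit point lies in $\cZ$. Consider a realization and a subsequence along which $\nu_n\to\nu$, and write $\pi_n$ for the realized geodesic.

Suppose that $p_n(\pi_n)\ge e^{-n(H(\nu)-\eps)}$ along a further subsequence, for some $\eps>0$. On the events $\{\Gamma_n=\pi_n\}$ the empirical environment stays in a fixed compact set. Cover this set by finitely many small balls, choose the most likely one, and use a diagonal argument. We obtain events $A_n\subset\{\Gamma_n=\pi_n\}$ with $\PP[A_n]\ge e^{-o(n)}p_n(\pi_n)$, on which the empirical environment converges uniformly to some $\nu'$.

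The marginals of $\nu$ and $\nu'$ on paths agree, so $H(\nu')=H(\nu)$. Proposition \ref{prop:upper}, with $\Ent_n=0$, shows that $\nu'$ is admissible and that $S(\nu')\le H(\nu')-\eps$. This contradicts $I\ge0$. Hence $\liminf-\frac1n\log p_n(\pi_n)\ge H(\nu)$.

For the other inequality, fix a countable base of open subsets of $\cM$. Take any $\nu\in\cZ$ and any rational $h>H(\nu)$. Choose $k$ with $|\nu|H_k(\nu/|\nu|)<kh$. Apply Lemma \ref{lem:count} to the uniform law on the paths of a given length whose $k$-step statistics are close to those of $\nu$. It shows that $\nu$ has a basic neighbourhood $O$ such that, for large $n$, at most $e^{nh}$ paths can occur as $\Gamma_n$ when $\nu_n\in O$.

For any pair $(O,h)$ with this property and any rational $\eps>0$,
\[
\PP\big[\nu_n\in O,\ p_n(\Gamma_n)\le e^{-n(h+\eps)}\big]\le e^{-\eps n}.
\]
There are countably many triples $(O,h,\eps)$. By the Borel--Cantelli lemma, almost surely $\limsup-\frac1n\log p_n(\Gamma_n)\le H(\nu)$ along every subsequence on which $\nu_n\to\nu$.
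\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:super}]
Let $T_\psi$ be the passage time for the perturbed weights. Using $\Gamma_n$ as a competitor gives
\[
T_\psi(0,x_n)\le T(0,x_n)+n\,\nu_n\big(\psi(\tau_{\{\gamma_0,\gamma_1\}})\big).
\]
If $\nu\in\cZ$, then each neighbourhood of $\nu$ contains $\nu_n$ with probability $e^{-o(n)}$. By \eqref{eq:conc}, this event meets the event that both passage times are within $\eps n$ of $n\mu_\psi(\xi)$ and $n\mu(\xi)$ respectively. Shrinking the neighbourhood and letting $\eps\to0$ proves the inequality. The last assertion follows by applying it to $s\psi$, for small $s$ of both signs.
\end{proof}

\end{document}
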